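\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Minimal hypersurfaces reaching every mean convex component]{Minimal hypersurfaces with free boundary on every mean convex boundary component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Riemannian metric on a compact manifold $M^{n+1}$, $3\le n+1\le 7$, we find infinitely many connected embedded free boundary minimal hypersurfaces, each having boundary on every weakly mean convex component of $\partial M$. If the whole boundary is weakly mean convex or empty, infinitely many of them intersect all the other free boundary minimal hypersurfaces of $M$.
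\end{abstract}
\maketitle

\section{Introduction}

The min-max theory of Almgren \cite{Alm}, Pitts \cite{Pit} and Schoen--Simon \cite{SS} produces an embedded minimal hypersurface in each closed Riemannian manifold of dimension between three and seven. Li and Zhou \cite{LZ} extended it to compact manifolds with boundary. Their hypersurface meets $\partial M$ orthogonally along its own boundary. That boundary may be empty, and for the first width it sometimes is \cite[Appendix D]{BLPS}. This leads to the following question, recorded in \cite{W19}.

\begin{question}\label{q}
In a compact Riemannian manifold with $\partial M\neq\emptyset$, is there always an embedded free boundary minimal hypersurface whose boundary is not empty?
\end{question}

Z. Wang \cite{W19} showed that the answer is yes for generic metrics, after Guang, Li, Wang and Zhou \cite{GLWZ} had treated generic metrics with a strictly mean convex boundary point. Both arguments perturb the metric, so they say nothing about a given one. In this paper the metric is arbitrary, and we impose a sign on one boundary component instead.

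A component of $\partial M$ is \emph{weakly mean convex} if its mean curvature vector points into $M$ or vanishes at each point. Minimal components are allowed. We write FBMH for a compact, smooth, almost properly embedded free boundary minimal hypersurface in the sense of \cite{LZ}, possibly closed. Throughout, $M^{n+1}$ is compact and connected, and $3\le n+1\le 7$.

\begin{theorem}\label{thm:A}
For every metric on $M$ there are infinitely many connected FBMHs $\Gamma$ such that $\partial\Gamma$ meets every weakly mean convex component of $\partial M$.
\end{theorem}

So Question \ref{q} has an affirmative answer as soon as one component is weakly mean convex. We do not settle it when there is no such component. Theorem \ref{thm:A} comes from an intersection property which is also of interest in closed manifolds.

\begin{theorem}\label{thm:B}
Suppose that $\partial M$ is weakly mean convex or empty. Then there are infinitely many connected, properly embedded FBMHs, each of which intersects every FBMH in $M$ and every component of $\partial M$.
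\end{theorem}

In particular, every closed manifold of these dimensions contains infinitely many connected embedded minimal hypersurfaces that meet \emph{all} closed embedded minimal hypersurfaces. Both theorems follow from a statement about the volume spectrum $\{\omega_k\}$, which holds with no assumption on the boundary.

\begin{theorem}\label{thm:C}
For every metric on $M$ there is $\kappa>0$ with the following property. Put $j(k)=\lceil\kappa k^{1/(n+1)}\rceil$. For each $k>j(k)$ there are a connected FBMH $\Gamma_k$ and an integer $m_k\ge1$ such that
\[
\omega_{k-j(k)}\le m_k\area(\Gamma_k)\le\omega_k ,
\]
and $\Gamma_k$ intersects every properly embedded FBMH and every weakly mean convex component of $\partial M$.
\end{theorem}

By the Weyl law \cite{LMN}, $m_k\area(\Gamma_k)$ is asymptotic to $\omega_k$.

\medskip
When any two minimal hypersurfaces intersect, Marques and Neves \cite{MN} proved that there are infinitely many. Their method covers non-negative Ricci curvature with strictly convex boundary \cite{LZ}. Song \cite{Song} removed the intersection hypothesis in closed manifolds, and Wang \cite{W24} did so in manifolds with boundary. They cut $M$ along stable hypersurfaces and work in one of the pieces. That method can be used to reach a single strictly mean convex component. However, the hypersurfaces it produces stay in the chosen piece. They cannot join two components separated by a stable hypersurface, and they do not reach a strictly stable boundary component. Our hypersurfaces do the opposite: they meet all the stable ones. We do not use the existence theorems of Song and Wang, and we obtain a new proof of them.

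\medskip
We now describe the argument. For a bumpy metric, a FBMH that is disconnected, or that misses something it should meet, fails to cross some stable hypersurface. Beside each stable hypersurface of bounded area we place many thin parallel slabs, and we subtract from the area a reward for avoiding a slab. Two facts make this useful.

First, the cycles of mass at most $L$ that avoid some slab carry only $O(L)$ powers of the sweepout class, however many slabs there are. All cycles of mass at most $L$ carry about $L^{n+1}$ powers. So the reward has little effect on the min-max values, and some critical point touches every slab.

Second, such a critical point is a priori minimal only for a conformal metric that repels it from the slabs. The maximum principle shows that the conformal factor is in fact trivial, and that the hypersurface crosses each stable one. Since the area bounds are uniform, we can then pass to an arbitrary metric.

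Several ingredients are borrowed. Area plus a nonlocal penalty was used in min-max theory by Mazurowski and Zhou \cite{MZ}. We use Struwe's monotonicity trick \cite{Str}, Pitts' combinatorial argument \cite{Pit}, and a count of sign changes in the spirit of Fan \cite{Fan}. The contracting foliations are as in \cite{Song,W24}, the conformal perturbations as in \cite{IMN,MNS}, and the final counting follows \cite{MN}.

\section{Preliminaries}

Let $\eta$ be the outward unit normal of $\partial M$. A FBMH $\Sigma$ is \emph{proper} if $\Sigma\cap\partial M=\partial\Sigma$. A minimal component of $\partial M$ counts as an improper FBMH. By the maximum principle, a connected FBMH either equals a given weakly mean convex component or meets it only along $\partial\Sigma$.

For a connected proper FBMH $S$, let $\hat S$ be a component of its unit normal bundle. It is a two-sided immersion covering $S$ once or twice. We call $S$ \emph{stable} if $\hat S$ is stable. A metric is \emph{bumpy} if every FBMH is proper and no finite cover of a FBMH has a non-zero Jacobi field. Bumpy metrics are dense in the smooth topology, by \cite[Theorem 9]{ACS} and \cite[Theorem 1.3]{SWZ}.

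\subsection{Geometric measure theory}

Let $\mc Z$ be the component of $0$ in the space of mod $2$ relative $n$-cycles of $(M,\partial M)$; see \cite[Section 3]{GLWZ}. Its elements are the relative boundaries $\partial\Omega$ of sets of finite perimeter, and $\Omega$ is determined up to taking the complement. Let $\bar\lambda\in H^1(\mc Z;\mb Z_2)$ be the class of this double cover. We write $\mf M$ for the mass and $|T|$ for the varifold of $T$. The $\mf F$-metric metrizes simultaneous flat and varifold convergence.

A map $\Phi:X\to\mc Z$ is a \emph{$k$-sweepout} if $\Phi^*\bar\lambda^k\ne0$. Let $\mc P_k$ be the set of mass-continuous $k$-sweepouts defined on subcomplexes of cubical subdivisions of $[0,1]^{2k+1}$. Then
\[
\omega_k(g)=\inf_{\Phi\in\mc P_k}\ \sup_x\ \mf M(\Phi(x)).
\]
Indeed, mass-continuous maps suffice by \cite[Corollary 2.13]{LMN}. One may then restrict to the $k$-skeleton, embed it in $[0,1]^{2k+1}$, and compose with a retraction from a cubical neighborhood. The widths are positive and continuous in $g$, and $\omega_k\le Ck^{1/(n+1)}$ with $C$ locally uniform in $g$ \cite{LMN,IMN}.

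We need two consequences of the discretization and interpolation theorems; see \cite[Theorems 4.12 and 4.14]{LZ} and \cite[Section 4]{GLWZ}.
\begin{itemize}
\item[(I1)] If $\delta=\mf M(T-T')$ is small, then $T$ and $T'$ are joined by a mass-continuous path that stays within mass distance $C\delta$ of $T$.
\item[(I2)] An $\mf F$-continuous map on a cubical complex is a uniform $\mf F$-limit of mass-continuous maps homotopic to it.
\end{itemize}

\begin{lemma}\label{lem:LS}
Let $\Phi\in\mc P_k$ have domain $X$, let $Y\subset X$ be open, and let $j<k$. Suppose that $\{(x,\Omega):x\in Y,\ \partial\Omega=\Phi(x)\}$ admits a continuous map to $\mb R^j\setminus\{0\}$ that changes sign when $\Omega$ is replaced by its complement. Then $\mf M(\Phi(x))\ge\omega_{k-j}$ for some $x\notin Y$.
\end{lemma}

\begin{proof}
Otherwise, after subdividing, $X$ is the union of a subcomplex in $Y$ and a subcomplex on which the mass is less than $\omega_{k-j}$. The class $\Phi^*\bar\lambda^j$ vanishes on the first and $\Phi^*\bar\lambda^{k-j}$ on the second. Hence $\Phi^*\bar\lambda^k=0$, a contradiction.
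\end{proof}

As a consequence, if $\varphi\ge0$ is smooth and not identically zero, then
\begin{equation}\label{eq:strict}
\omega_{k+1}\big((1+\varphi)^{2/n}g\big)>\omega_k(g).
\end{equation}
To see this, take a ball $B$ on which $\varphi\ge c>0$. There is $c'>0$ such that $\vol(\Omega\cap B)-\frac12\vol(B)\ne0$ whenever $\partial\Omega$ has mass less than $c'$ in $B$. By Lemma \ref{lem:LS} with $j=1$, each $(k+1)$-sweepout contains a cycle of mass at least $\omega_k(g)$ that has mass at least $c'$ in $B$. Its mass in the new metric is at least $\omega_k(g)+cc'$.

\subsection{Almost minimizing varifolds}

For $U\subset M$ relatively open, let $\mathfrak A_g(U;\epsilon,\delta)$ be the set of cycles $T$ for which there is no sequence $T=T_0,\dots,T_q$ with
\begin{gather*}
\spt(T_i-T)\subset U,\qquad \mf M_g(T_i-T_{i-1})\le\delta,\qquad \mf M_g(T_i)\le\mf M_g(T)+\delta,\\
\mf M_g(T_q)<\mf M_g(T)-\epsilon.
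\end{gather*}
Fix a background distance on $M$. A \emph{$J$-chain} is a family of concentric annuli $\{s_l<\dist(\cdot,p)<r_l\}$, $l=1,\dots,J$, with $s_l>3r_{l+1}$.

\begin{definition}
A varifold $V$ is \emph{weakly almost minimizing} in $U$ for $g$ if there are metrics $g_i\to g$ smoothly, numbers $\epsilon_i\to0$ and $\delta_i>0$, and cycles $T_i\in\mathfrak A_{g_i}(U;\epsilon_i,\delta_i)$ with $|T_i|\to V$. The pair $(V,g)$ is \emph{$J$-critical} if $V$ is stationary with free boundary for $g$ and is weakly almost minimizing in at least one member of every $J$-chain.
\end{definition}

When the metric is changed from $g$ to $w^{2/n}g$, we identify $V$ with $wV$. By a diagonal argument, the set of $J$-critical pairs is closed under varifold convergence of $V$ and smooth convergence of $g$. This is the reason for letting the metric vary in the definition.

\begin{theorem}[Li--Zhou]\label{thm:reg}
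If $(V,g)$ is $J$-critical, then $V$ is a sum, with integer multiplicities, of finitely many disjoint connected FBMHs.
\end{theorem}

\begin{proof}
Each $p\in M$ has a radius $r_p$ such that $V$ is weakly almost minimizing in all annuli about $p$ of outer radius less than $r_p$. Otherwise there would be a $J$-chain violating the definition. If $g_i=g$ for all $i$, the statement is now \cite[Theorem 5.2]{LZ}; see \cite[Section 4]{GLWZ} for mod $2$ coefficients. The almost minimizing hypothesis enters that proof through the replacements of \cite[Proposition 5.3]{LZ}. We check that they are still available.

Apply the interpolation lemma of \cite[Appendix B]{LZ} to each $T_i$ in its own metric; see also \cite[Section 3]{ZZ}. After shrinking $U$ and $\delta_i$, it allows us to measure the steps $T_l-T_{l-1}$ in the flat norm. Given a compact $K\subset U$, perform the constrained minimization of \cite[Proposition 5.3]{LZ} on $T_i$ in the metric $g_i$. The resulting cycle $T_i^*$ agrees with $T_i$ off $K$, and its mass differs from that of $T_i$ by at most $\epsilon_i$. It again lies in $\mathfrak A_{g_i}(U;\epsilon_i,\delta_i)$, and it is locally $g_i$-minimizing in the interior of $K$.

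A subsequential limit $V^*$ of $|T_i^*|$ therefore agrees with $V$ off $K$, has the same mass, and is weakly almost minimizing in $U$. It is stationary with free boundary in $U$, because a vector field with negative first variation would lower the $g_i$-mass of $T_i^*$ by a fixed amount. Hence it is stationary with free boundary in $M$. In the interior of $K$ the $T_i^*$ are smooth and stable. The curvature estimates of \cite{SS,GLZ} are uniform as $g_i\to g$, so $V^*$ is smooth and stable there. These are the properties of replacements from which \cite[Section 5]{LZ} derives the theorem.
\end{proof}

\subsection{Auxiliary lemmas}

A \emph{window} consists of a chart of $M$ onto a ball or half-ball, a coordinate direction, and a closed $n$-cube $Q$ in the perpendicular coordinate hyperplane. A hypersurface \emph{spans} the window if it contains a smooth graph over a neighborhood of $Q$ that lies in the chart and in the interior of $M$.

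\begin{lemma}\label{lem:window}
Each metric has a smooth neighborhood $\mc G$ and a finite set of windows with the following property. Every stable proper FBMH of a metric in $\mc G$, of whatever area, spans one of these windows.
\end{lemma}

\begin{proof}
The second fundamental forms of these hypersurfaces are uniformly bounded. If not, rescale $\hat S$ at points of maximal curvature. A limit is a non-flat, complete, two-sided stable minimal immersion, either in $\mb R^{n+1}$ or with free boundary in a half-space. In the second case reflect it; a positive Jacobi function satisfying the Neumann condition reflects too, so the result is stable. Both cases contradict the stable Bernstein theorem, which says that such an immersion in $\mb R^{n+1}$ is flat for $3\le n+1\le7$ \cite{FCS,CL,CLMS,Maz,HLW}.

Since $S$ has bounded curvature and meets $\partial M$ orthogonally, it contains an intrinsic ball of uniform radius disjoint from $\partial S$. In one chart of a fixed finite atlas, a part of this ball is a graph over a cube of uniform size in a coordinate hyperplane. Finitely many smaller cubes then suffice.
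\end{proof}

The next lemma is the usual Frankel-type argument; compare \cite{Song,W24}.

\begin{lemma}\label{lem:sep}
Let $\Gamma_1,\dots,\Gamma_l$, $l\ge2$, be pairwise disjoint. Suppose that $\Gamma_1$ is a connected proper FBMH, and that each of the others is a connected proper FBMH or a strictly mean convex component of $\partial M$. Then there is a stable connected proper FBMH $S$ with $\area(S)\le2\area(\Gamma_1)$ that either is one of the $\Gamma_i$ or is disjoint from all of them.
\end{lemma}

\begin{proof}
Some component of $M\setminus\bigcup\Gamma_i$ is adjacent both to $\Gamma_1$ and to another $\Gamma_i$. Its metric completion has at least two walls lying over the $\Gamma_i$. The walls are mean convex and meet the rest of $\partial M$ orthogonally. Minimize area among boundaries that separate one wall over $\Gamma_1$ from the other walls. Here area on the walls is counted and area on the rest of $\partial M$ is not.

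The minimizer is not empty, and its area is at most $2\area(\Gamma_1)$. By the maximum principle and the regularity of minimizers with free boundary \cite{Gru}, each of its components is a minimal wall or a two-sided proper FBMH disjoint from the walls. A component of the second kind is stable. So is a minimizing wall, since its first eigenfunction has a sign.
\end{proof}

\begin{lemma}\label{lem:collapse}
Let $S$ be a connected proper FBMH, and let $P_i$ be proper graphs over $\hat S$ that converge smoothly to it; $P_i=S$ is allowed. Let $C_i$ be compact, connected, almost properly embedded hypersurfaces that meet $\partial M$ orthogonally along $\partial C_i$. Suppose that their areas are bounded, and that
\[
\sup_{C_i}|H|\to0,\qquad C_i\cap P_i=\emptyset,\qquad \dist(C_i,S)\to0.
\]
Then $C_i\to S$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Work in a tubular neighborhood of $S$, passing to its double cover if $S$ is one-sided. The graph $P_i$ cuts this neighborhood in two. The first variation along an extension of $\eta$ bounds the measure of $\partial C_i$. By Allard's compactness theorem, the parts of $C_i$ on the two sides of $P_i$ subconverge to integral varifolds that are stationary with free boundary. Each is supported on one closed side of $S$.

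The strong maximum principle says that such a varifold is a multiple of $|S|$ plus a varifold whose support misses $S$; see \cite[Theorem 4]{Whi} and, for the free boundary case, \cite[Lemma A.1]{W24}. By the monotonicity formula \cite{GJ}, the $C_i$ subconverge in the Hausdorff distance to the support of their limit varifold. This support is connected and meets $S$, so it equals $S$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\Sigma_1,\dots,\Sigma_i$ be distinct connected proper FBMHs for $g$.
\begin{enumerate}
\item There is a smooth $\rho\ge0$, vanishing exactly on $\bigcup\Sigma_l$, such that the $\Sigma_l$ are FBMHs for $(1+\chi\rho)^{2/n}g$ whenever $\chi\ge0$ is smooth.
\item There are bumpy metrics arbitrarily close to $g$ that have a FBMH arbitrarily close to each $\Sigma_l$, and for which all weakly mean convex components of $(\partial M,g)$ are strictly mean convex.
\end{enumerate}
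\end{lemma}

\begin{proof}
Let $\rho_l\ge0$ vanish exactly on $\Sigma_l$ and be locally the square of a defining function. Since $\Sigma_l$ is orthogonal to $\partial M$, the function $\partial_\eta\rho_l$ is a smooth multiple of $\rho_l$ on $\partial M$. After multiplying $\rho_l$ by a positive function we may assume $\partial_\eta\rho_l=0$. Put $\rho=\prod\rho_l$. It vanishes to first order on each $\Sigma_l$, which gives (1).

For $\chi$ a small positive constant, the mean curvature of $\partial M$ keeps its sign. The index form of $\Sigma_l$ increases by the integral of $\chi\nabla^2\rho(\nu,\nu)$ against the square of the variation, where $\nu$ is a unit normal. This potential is non-negative, and it is positive on a dense open subset of $\Sigma_l$. Hence all eigenvalues increase strictly, and each $\Sigma_l$ is non-degenerate for small $\chi>0$. It then persists under further small changes of the metric \cite[Theorem 35]{ACS}. Use a conformal change with positive normal derivative to make the weakly mean convex components strictly mean convex, and then pass to a nearby bumpy metric.
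\end{proof}

\section{Proof of Theorem \ref{thm:C}}

Fix $k$ and put $J=3^{2k+1}$.

\subsection{A deformation lemma}

Let $\varphi_a\ge0$ be finitely many smooth functions, and put $\mu_a(V)=\int\varphi_a\,d\|V\|$. Let $\Psi\ge0$ be a convex $C^1$ function of the $\mu_a$, non-increasing in each of them. We write $\Psi(V)$ for its value at $(\mu_a(V))_a$. For $D\ge0$ define
\[
E_D(V)=\|V\|(M)-D\Psi(V),\qquad s_a(V)=-D\,\partial_a\Psi(V)\ge0,
\]
\[
w_V=1+\sum_a s_a(V)\varphi_a,\qquad g_V=w_V^{2/n}g .
\]
The first variation of $E_D$ at $V$ is the first variation of area in the metric $g_V$. Convexity of $\Psi$ gives
\begin{equation}\label{eq:concave}
E_D(V')-E_D(V)\le\int w_V\,d\|V'\|-\int w_V\,d\|V\| .
\end{equation}
For a cycle $T$ we abbreviate $E_D(|T|)$ to $E_D(T)$, and similarly for $\Psi$, $w$ and $g$.

\begin{lemma}\label{lem:deform}
Let $\mc K$ be a compact set of varifolds such that $(V,g_V)$ is not $J$-critical for any $V\in\mc K$. Then there are $\epsilon>0$ and a neighborhood $\mc N$ of $\mc K$ with the following property. For all $\Phi\in\mc P_k$ and $\sigma>0$ there is $\Phi'\in\mc P_k$, with the same domain, such that
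\begin{align*}
E_D(\Phi'(x))&\le E_D(\Phi(x))+\sigma &&\text{for all }x,\\
E_D(\Phi'(x))&\le E_D(\Phi(x))+\sigma-\epsilon &&\text{if }|\Phi(x)|\in\mc N.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mc K_0$ be the compact set of those $V\in\mc K$ that are stationary with free boundary for $g_V$. Each of them fails to be weakly almost minimizing in every member of some $J$-chain. Since $g_V$ depends continuously on $V$, compactness gives $\epsilon_0>0$ and a neighborhood $\mc N_0$ of $\mc K_0$ with the following property. For each $T$ with $|T|\in\mc N_0$ there is a $J$-chain such that
\begin{equation}\label{eq:notam}
T\notin\mathfrak A_{g_T}(U;\epsilon_0,\delta)\quad\text{for all members }U\text{ of the chain and all }\delta>0.
\end{equation}
Choose neighborhoods $\mc N_1\Subset\mc N_2\Subset\mc N_0$ of $\mc K_0$.

\emph{Step 1: tightening.} Cover $\mc K\setminus\mc N_1$ by finitely many open sets $\mc O_i$. Choose them so that on $\mc O_i$ the first variation of $E_D$ along a fixed vector field $Y_i$, tangent to $\partial M$, is at most $-1$. Take continuous $\beta_i\ge0$ with compact support in $\mc O_i$ and $\sum\beta_i>1$ on $\mc K\setminus\mc N_1$. Put $\mc N=\mc N_1\cup\{\sum\beta_i>1\}$.

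Flow each $V$ for a fixed short time $\tau$ along $\sum\beta_i(V)Y_i$. This lowers $E_D$ by at least $\tau\sum\beta_i(V)$, and it maps $\overline{\mc N_1}$ into $\mc N_2$. Applied to $\Phi$, it gives a homotopic $\mf F$-continuous map. By (I2) we may replace that map by a mass-continuous one at an arbitrarily small cost. It remains to treat a map $\Phi\in\mc P_k$, lowering $E_D$ by $\epsilon_0$ where $|\Phi(x)|\in\mc N_2$, up to an arbitrarily small error everywhere.

\emph{Step 2: choice of annuli.} Let $\delta$ be small. Subdivide the domain so that $\Phi$ oscillates by less than $\delta$ in mass on each cell. Consider the vertices $v$ with $|\Phi(v)|\in\mc N_0$, each with its $J$-chain. Call two vertices neighbors if they lie in a common cell. A vertex has fewer than $J$ neighbors.

We select one annulus $U_v$ from each chain, so that neighbors receive disjoint annuli. Among all remaining annuli of unassigned vertices, take one of least outer radius and assign it to its vertex. Because $s_l>3r_{l+1}$, it meets at most one remaining annulus of each unassigned neighbor. Delete those annuli and repeat. No vertex runs out of annuli.

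\emph{Step 3: deformation.} By \eqref{eq:notam} there is a sequence $\Phi(v)=T^v_0,\dots,T^v_q$, changing only in $U_v$, with steps of mass at most $\delta$. Along it the $g_{\Phi(v)}$-mass rises by at most $\delta$, and at the end it has dropped by more than $\epsilon_0$. By (I1) there is a mass-continuous path $\gamma_v:[0,1]\to\mc Z$ from $0$ to $T^v_q-T_0^v$, each point of which is within mass $C\delta$ of some $T^v_i-T^v_0$.

Let $b_v$ be a continuous function with values in $[0,1]$ that vanishes off the open star of $v$ and equals $1$ on the concentric star of half the size. Set
\[
\Phi'(x)=\Phi(x)+\sum_v\gamma_v(b_v(x)).
\]
This map is mass-continuous and homotopic to $\Phi$. At each $x$ at most $2^{2k+1}$ terms are non-zero, and their annuli are disjoint. Changes of mass in disjoint sets add up. Also $\Phi(x)$ is $\delta$-close to $\Phi(v)$ in mass, so $w_{\Phi(x)}-w_{\Phi(v)}\to0$ uniformly as $\delta\to0$. Therefore
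\[
\mf M_{g_{\Phi(x)}}(\Phi'(x))-\mf M_{g_{\Phi(x)}}(\Phi(x))\le o(1)-\epsilon_0\,\#\{v:b_v(x)=1\}\qquad(\delta\to0).
\]
If $|\Phi(x)|\in\mc N_2$ and $\delta$ is small, at least one of our vertices has $b_v(x)=1$. Now apply \eqref{eq:concave}, and take $\epsilon=\min\{\tau,\epsilon_0\}$.
\end{proof}

\subsection{Bumpy metrics}

Let $\mc G$ be a neighborhood as in Lemma \ref{lem:window}, so small that its metrics are uniformly equivalent.

\begin{proposition}\label{prop:bumpy}
There is $\kappa=\kappa(\mc G)$ such that the following holds whenever $g\in\mc G$ is bumpy and $k>j=\lceil\kappa k^{1/(n+1)}\rceil$. There are a connected FBMH $\Gamma$ and an integer $m\ge1$ such that $(m|\Gamma|,g)$ is $J$-critical,
\[
\omega_{k-j}\le m\area(\Gamma)\le\omega_k,
\]
and $\Gamma$ meets every FBMH and every strictly mean convex component of $\partial M$.
\end{proposition}

\begin{proof}
Put $L=5\omega_k+1$. Let $\mc S$ be the set of stable connected FBMHs of area at most $2L$. By the curvature bound in the proof of Lemma \ref{lem:window}, any sequence in $\mc S$ subconverges smoothly. Since $g$ is bumpy, $\mc S$ is finite and each $\hat S$ is strictly stable.

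The Jacobi operator of $\hat S$, with its boundary condition, thus has a positive inverse. The implicit function theorem gives a collar $\hat S\times(0,t_0)$ on one side of $S$ whose leaves meet $\partial M$ orthogonally and have constant mean curvature $t$, with mean curvature vector pointing toward $S$. We regard $t=t_S$ as a function on the collar. It is smooth up to $t=0$, its gradient does not vanish, and
\begin{equation}\label{eq:leaves}
\partial_\eta t=0,\qquad \operatorname{div}\frac{\nabla t}{|\nabla t|}=t .
\end{equation}

\emph{The slabs.} By monotonicity there is $a_0>0$ such that every compact hypersurface with free boundary and $|H|\le1$ has area at least $a_0$. Fix an integer $N>L/a_0$. We now choose parameters $\varepsilon$, $\tau_a$, $d$ and $K$, in this order.

Let $\varepsilon>0$ be small. For each $S\in\mc S$ choose $N$ distinct leaves $\{t_S=\tau_a\}$ with $\tau_a\in(0,\varepsilon)$. The index $a$ runs over the leaves chosen for all $S$. By Sard's theorem we may assume that leaves belonging to different $S$ have distinct tangent planes at each common point. For small $\varepsilon$, each leaf spans a window spanned by its $S$. Assign one such window to each $a$.

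Put $x_a=|t_S-\tau_a|$, and call $\{x_a\le3d\}$ the \emph{slab} $a$. Take $d$ so small that the slabs of each $S$ are disjoint and lie in $\{0<t_S<\varepsilon\}$. Require also that $\nabla t_S$ and $\nabla t_{S'}$ are linearly independent wherever slabs of $S\neq S'$ overlap.

Let $\zeta\ge0$ be smooth, non-decreasing, constant near $0$, and equal to the identity on $[d/4,\infty)$. Let $\xi$ be a non-increasing cutoff equal to $1$ on $[0,2d]$ and to $0$ on $[3d,\infty)$. For $K$ large define
\[
\varphi_a=\xi(x_a)e^{-K\zeta(x_a)},\qquad \theta=e^{-Kd},\qquad
\Psi=\Big(\sum_a(1-\mu_a/\theta)_+^p\Big)^{2/p}.
\]
Here $p\ge2$ is so large that $\Psi\le2$. If $\mc S$ is empty, take $\Psi=0$. The function $\Psi$ is convex, $C^1$ and non-increasing. We only use $0\le D\le2\omega_k$, so
\begin{equation}\label{eq:mult}
0\le s_a\le 8\omega_k/\theta .
\end{equation}
Call $a$ \emph{active} for $V$ if $\mu_a(V)<\theta$. Inactive slabs have $s_a=0$, and $\Psi(V)=0$ if no slab is active. Set
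\[
c(D)=\inf_{\Phi\in\mc P_k}\ \sup_x\ E_D(\Phi(x)).
\]
The function $c$ is non-increasing and $2$-Lipschitz, and $c(0)=\omega_k$.

\begin{claim}\label{cl:lower}
There is $\kappa=\kappa(\mc G)$ such that, for $K$ large, $c(D)\ge\omega_{k-j}$ for all $D\in[0,2\omega_k]$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:lower}]
It is enough to consider $\Phi$ with $\sup E_D\le\omega_k+1$. All its cycles have mass at most $L$. Let $\partial\Omega$ be one of them, and let $a$ be active for it. In the connected set $R_a=\{x_a<d/2\}$ the perimeter of $\Omega$ is at most $e^{-Kd/2}$. By the relative isoperimetric inequality, either $\Omega$ or its complement fills $R_a$ up to a volume that tends to zero as $K\to\infty$. Put $e_a(\Omega)=1$ in the first case and $e_a(\Omega)=-1$ in the second. For $K$ large, active slabs with opposite signs have disjoint sets $R_a$.

Fix a window, with cube $Q$. Order the indices assigned to it by the heights of their graphs over the center of $Q$, breaking ties arbitrarily. Choose distinct real numbers $y_a$ in the same order. Suppose that the signs of the active indices change $r$ times along this order, and pick $r+1$ of them with alternating signs. Consecutive ones have disjoint graphs, so these graphs are ordered in the same way over all of $Q$.

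Surround each of these graphs by a thin strip inside its $R_a$. For $K$ large, on at least half of the vertical lines over $Q$, the function $\mathbf 1_\Omega$ takes the value dictated by $e_a$ on a set of positive length in each strip. The chart is convex, so $\mathbf 1_\Omega$ has variation at least $r$ on each such line. Slicing gives $r\le C\,\mf M(\partial\Omega)\le CL$, where $C$ depends only on $\mc G$ and the windows.

Let $r_0=\lfloor CL\rfloor$. To each window associate the vector
\[
\sum_a\big(\theta-\mu_a(\partial\Omega)\big)_+\,e_a(\Omega)\,(1,y_a,\dots,y_a^{r_0})\in\mb R^{r_0+1},
\]
where the sum is over the active indices assigned to it. This vector is continuous along $\Phi$ and odd in $\Omega$. Some polynomial of degree at most $r_0$ has sign $e_a$ at each active $y_a$. Pairing with its coefficients shows that the vector is non-zero if the sum is not empty.

Taking all windows together, we obtain an odd, nowhere vanishing map over $Y=\{x:\Psi(\Phi(x))>0\}$. The number of windows is fixed and $L\le Ck^{1/(n+1)}$, so its target has dimension at most $j$ for a suitable $\kappa(\mc G)$. Lemma \ref{lem:LS} gives $x\notin Y$ with $E_D(\Phi(x))=\mf M(\Phi(x))\ge\omega_{k-j}$.
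\end{proof}

\begin{claim}\label{cl:crit}
There are $D\in(0,2\omega_k)$ and $V$ such that $(V,g_V)$ is $J$-critical, $E_D(V)=c(D)$ and $\Psi(V)\le1/2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:crit}]
By Claim \ref{cl:lower}, $c$ drops by less than $\omega_k$ on $[0,2\omega_k]$. So it is differentiable at some interior $D$ with $c'(D)\ge-1/2$. Suppose that the compact set $\mc K=\{V:E_D(V)=c(D),\ \Psi(V)\le1/2\}$ contains no $V$ as claimed, and take $\epsilon$ and $\mc N$ from Lemma \ref{lem:deform}.

Let $D_i\uparrow D$ and $\sigma_i=(D-D_i)^2$. Choose $\Phi_i\in\mc P_k$ with $\sup E_{D_i}(\Phi_i)\le c(D_i)+\sigma_i$. Then $\sup E_D(\Phi_i)\le c(D)+o(1)$. If $E_D(\Phi_i(x))\ge c(D)-2\sigma_i$, then
\[
(D-D_i)\Psi(\Phi_i(x))=E_{D_i}(\Phi_i(x))-E_D(\Phi_i(x))\le c(D_i)-c(D)+3\sigma_i .
\]
Hence $\Psi(\Phi_i(x))\le1/2+o(1)$. For large $i$ all such $|\Phi_i(x)|$ therefore lie in $\mc N$. Lemma \ref{lem:deform} with $\sigma=\sigma_i$ yields $\Phi_i'\in\mc P_k$ with $\sup E_D(\Phi_i')<c(D)$, which is impossible.
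\end{proof}

Fix such $D$ and $V$, and write $w=w_V$. By Theorem \ref{thm:reg}, $V$ is supported on a FBMH $\Sigma$ of the metric $g_V$. With respect to $g$, the hypersurface $\Sigma$ has area at most $L$, meets $\partial M$ orthogonally along $\partial\Sigma$, and has mean curvature vector
\[
\vec H=(\nabla\log w)^\perp .
\]
Since $\Psi(V)<1$, every $\mu_a(V)$ is positive. Thus \emph{$\Sigma$ meets every slab}.

We shall apply the maximum principle on $\Sigma$ to functions $f$ with $\partial_\eta f=0$. At a maximum point, including one on $\partial\Sigma$, the gradient $\nabla f$ is normal to $\Sigma$ and
\begin{equation}\label{eq:max}
0\ge\Delta_\Sigma f=\tr_\Sigma\nabla^2f+\frac{\langle\nabla w,\nabla f\rangle}{w}.
\end{equation}

In the next claim $C_0$ denotes constants independent of $\varepsilon$, $\tau_a$, $d$ and $K$. Constants $C$ and $c$ may depend on all of these except $K$. No constant depends on $D$ or $V$.

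\begin{claim}\label{cl:H}
For $K$ large, $\Sigma$ misses $\{x_a\le d/2\}$ for each active $a$, and $|\vec H|\le C_0\varepsilon$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:H}]
Where $x_a\ge2d$, \eqref{eq:mult} shows that $s_a\varphi_a$ and its first two derivatives are $O(K^2e^{-Kd})$. We call these terms negligible. Where $x_a\le2d$ we have $|\nabla\varphi_a|\le CK\varphi_a$. Hence $|\vec H|\le CK$, and by monotonicity $\Sigma$ has area at least $cK^{-n}$ in the ball of radius $1/K$ about any of its points. A point of $\Sigma$ with $x_a\le d/2$ would give $\mu_a(V)\ge cK^{-n}e^{-Kd/2}>\theta$. This proves the first assertion.

Let $F=w-1$, and let $z$ be a maximum point of $F$ on $\Sigma$. Let $A$ be the set of active $a$ with $x_a(z)\le2d$. It contains at most one index for each $S$. Put $f_a=s_a\varphi_a(z)$ and $f=\sum_{a\in A}f_a$. Near $z$ we have $\varphi_a=e^{-Kx_a}$ for $a\in A$, up to negligible terms. By \eqref{eq:leaves}, the trace of $\nabla^2x_a$ on the tangent plane of a leaf is at most $C_0\varepsilon$ in absolute value. Hence
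\[
|\tr_\Sigma\nabla^2x_a|\le C_0\big(\varepsilon+|\nabla^\Sigma x_a|\big).
\]
So \eqref{eq:max} gives, up to negligible terms,
\[
\frac{|\nabla F|^2}{w}+\sum_{a\in A}f_a\Big(K^2|\nabla^\Sigma x_a|^2-C_0K|\nabla^\Sigma x_a|-C_0K\varepsilon\Big)\le0\quad\text{at }z.
\]

We show that $Kf\le C_0\varepsilon$. We may assume $Kf\ge\varepsilon$. For $K$ large, Young's inequality then gives
\begin{equation}\label{eq:key}
\frac{|\nabla F|^2}{w}+\frac{K^2}{2}\sum_{a\in A}f_a|\nabla^\Sigma x_a|^2\le C_0K\varepsilon f .
\end{equation}
The gradients $\nabla x_a$, $a\in A$, are pairwise linearly independent. So $|\nabla^\Sigma x_a|\ge c$ for all $a\in A$ with at most one exception. By \eqref{eq:key}, the non-exceptional indices have $f_a\le Cf/K$. One index therefore carries almost all of $f$, and $|\nabla F|\ge Kf/C_0$. Inserting this in \eqref{eq:key} gives $Kf\le C_0\varepsilon w\le C_0\varepsilon(2+f)$. Hence $Kf\le C_0\varepsilon$ for $K$ large.

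Thus $KF\le C_0\varepsilon$ on all of $\Sigma$. By the first assertion, $|\nabla F|\le C_0KF$ on $\Sigma$ up to negligible terms. This proves the bound on $\vec H$.
\end{proof}

For each small $\varepsilon$ we now fix $\tau_a$, $d$ and $K$ so that Claims \ref{cl:lower}--\ref{cl:H} hold. Call $S\in\mc S$ \emph{blocked} if one of its slabs is active, or if $S$ meets no component of $\Sigma$ other than possibly $S$ itself.

\begin{claim}\label{cl:block}
If $\varepsilon$ is small enough, no $S\in\mc S$ is blocked.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:block}]
Suppose that a fixed $S$ is blocked along a sequence $\varepsilon_i\to0$, with corresponding hypersurfaces $\Sigma_i$. We may assume that the set of $S'\in\mc S$ having an active slab does not depend on $i$.

Let $C_i$ be any component of $\Sigma_i$ that meets a slab of $S$. Then $C_i$ misses either the central leaf of an active slab of $S$, or $S$ itself. By Claim \ref{cl:H} and Lemma \ref{lem:collapse}, $C_i\to S$. If some $S'\ne S$ with an active slab met $S$, the same lemma would give $C_i\to S'$, which is absurd. So for large $i$, only slabs of $S$ contribute to $w$ near $C_i$.

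Let $z$ maximize $t=t_S$ on the part of $C_i$ in the collar. Then $t(z)>0$ and $C_i$ is tangent to the leaf through $z$. By \eqref{eq:leaves}, $\tr_{C_i}\nabla^2t>0$ at $z$. Now \eqref{eq:max} forces $\langle\nabla w,\nabla t\rangle<0$ there. So $\tau_a<t(z)<\tau_a+3d$ for an active slab $a$ of $S$. Since $C_i$ is connected and misses the leaf $\{t=\tau_a\}$, it lies in the slab $a$.

Hence, for large $i$, no component of $\Sigma_i$ meets two slabs of $S$. All $N$ slabs are met, so $\Sigma_i$ has at least $N$ components. Its area is then at least $Na_0>L$, a contradiction.
\end{proof}

Fix $\varepsilon$ as in Claim \ref{cl:block}. No slab is active, so $g_V=g$ and $\|V\|(M)=c(D)\in[\omega_{k-j},\omega_k]$. In particular $\Sigma$ is a non-empty FBMH of $g$, and it is proper because $g$ is bumpy.

If $\Sigma$ were disconnected, apply Lemma \ref{lem:sep} to its components. If it were connected and missed a connected FBMH or a strictly mean convex boundary component, apply the lemma to that pair. In either case we would get $S\in\mc S$ that is a component of $\Sigma$ or is disjoint from $\Sigma$. Such an $S$ is blocked. So $\Gamma=\Sigma$ has all the required properties.
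\end{proof}

\subsection{Arbitrary metrics}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $g\in\mc G$, with $\mc G$ open, and let $\kappa=\kappa(\mc G)$. Choose a finite or infinite sequence $\Sigma_1,\Sigma_2,\dots$ that is dense, for the Hausdorff distance, among the connected proper FBMHs of $g$. By Lemma \ref{lem:approx}(2) there are bumpy metrics $g_i\to g$ having FBMHs within distance $1/i$ of $\Sigma_1,\dots,\Sigma_i$. Moreover the weakly mean convex components of $(\partial M,g)$ are strictly mean convex for $g_i$.

Proposition \ref{prop:bumpy} gives $J$-critical pairs $(m_i|\Gamma_i|,g_i)$ of bounded mass. A subsequence converges to a $J$-critical pair $(V,g)$ with $\omega_{k-j(k)}(g)\le\|V\|(M)\le\omega_k(g)$. By monotonicity $\Gamma_i\to\spt V$ in the Hausdorff distance, so $\spt V$ is connected. By Theorem \ref{thm:reg}, $V=m|\Gamma|$ for a connected FBMH $\Gamma$.

The hypersurface $\Gamma$ meets every weakly mean convex component and every $\Sigma_l$. By density it meets every proper FBMH.
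\end{proof}

We record two facts given by this proof: $\kappa$ can be taken constant on $\mc G$, and $(m_k|\Gamma_k|,g)$ is $3^{2k+1}$-critical.

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

For Theorem \ref{thm:A}, let $\mc U$ be the set of connected FBMHs that meet every weakly mean convex component of $\partial M$. For Theorem \ref{thm:B}, let $\mc U$ consist of those that in addition meet every FBMH. In the setting of Theorem \ref{thm:B}, a connected FBMH is proper unless it is a boundary component. So in both cases the hypersurfaces of Theorem \ref{thm:C} belong to $\mc U$. Only finitely many members of $\mc U$ can be boundary components, and it suffices to show that $\mc U$ is infinite.

Suppose that $\mc U$ is finite. Then
\[
\mc C=\{m\area(\Gamma):m\in\mb N,\ \Gamma\in\mc U\}
\]
is discrete and has $O(L)$ elements in $[0,L]$.

\begin{claim}\label{cl:plateau}
There are $k>j(k)+1$ and $v\in\mc C$ with $\omega_{k-j(k)-1}=\omega_k=v$.
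\end{claim}

\begin{proof}[Proof of Claim \ref{cl:plateau}]
Let $R$ be a large integer and put $q=j(R)$. For $2\le l\le R/q$, Theorem \ref{thm:C} gives $v_l\in\mc C\cap[\omega_{(l-1)q},\omega_{lq}]$. This sequence is non-decreasing. It has at least $cR^{n/(n+1)}$ terms and takes $O(R^{1/(n+1)})$ values. Since $n\ge2$, for large $R$ there is $l$ with $v_l=v_{l+3}=v$. Then $\omega_{lq}=\omega_{(l+2)q}=v$, and we take $k=(l+2)q$.
\end{proof}

Choose a closed ball $B$ in the interior of $M$ that misses all members of $\mc U$. Let $\chi\ge0$ be a non-zero smooth function supported in $B$. Let $\Sigma_1,\Sigma_2,\dots$ be a dense sequence of connected proper FBMHs as before, and let $\rho^{(i)}$ be the function given by Lemma \ref{lem:approx}(1) for $\Sigma_1,\dots,\Sigma_i$. Take $\delta_i>0$ so small that
\[
g_i=(1+\delta_i\chi\rho^{(i)})^{2/n}g\longrightarrow g\quad\text{smoothly}.
\]
Apply Theorem \ref{thm:C} to $g_i$, with $k$ as in Claim \ref{cl:plateau}. We get connected FBMHs $\Gamma_i$ of $g_i$ that meet $\Sigma_1,\dots,\Sigma_i$ and all weakly mean convex components. By \eqref{eq:strict} their multiplicities $m_i$ satisfy
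\begin{equation}\label{eq:squeeze}
v<\omega_{k-j(k)}(g_i)\le m_i\area_{g_i}(\Gamma_i)\le\omega_k(g_i)\longrightarrow v .
\end{equation}
The pairs $(m_i|\Gamma_i|,g_i)$ are $3^{2k+1}$-critical. As in the proof of Theorem \ref{thm:C}, a subsequence of $\Gamma_i$ converges in the Hausdorff distance to some $\Gamma\in\mc U$.

For large $i$, then, $\Gamma_i$ misses $B$. So it is a FBMH of $g$, with the same area. By \eqref{eq:squeeze} and the discreteness of $\mc C$,
\begin{equation}\label{eq:notU}
\Gamma_i\notin\mc U\quad\text{for large }i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each $\Gamma_i$ meets every weakly mean convex component. This contradicts \eqref{eq:notU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:notU}, $\Gamma_i\ne\Gamma$. Since $\Gamma_i\to\Gamma$, for large $i$ the hypersurface $\Gamma_i$ is not a boundary component, so it is proper. It meets all boundary components, so by \eqref{eq:notU} it misses some connected proper FBMH. Lemma \ref{lem:sep} gives stable proper FBMHs $S_i$ of bounded area, each equal to $\Gamma_i$ or disjoint from it. Since $\Gamma\in\mc U$ meets $\Gamma_i$ and differs from it, $S_i\ne\Gamma$.

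After passing to a subsequence, $\hat S_i$ converges smoothly to $\hat S$ for a connected FBMH $S$, possibly a boundary component. We claim that $S=\Gamma$. This is clear if $S_i=\Gamma_i$ infinitely often, so assume that $S_i\cap\Gamma_i=\emptyset$. If $S$ is proper, it meets $\Gamma$, and Lemma \ref{lem:collapse} gives $\Gamma_i\to S$. If $S$ is a boundary component, then $S_i$ is a closed graph over it. In that case $\Gamma_i$, which meets $S$, is trapped between $S$ and $S_i$, and again $\Gamma_i\to S$.

Thus $\hat\Gamma$ is stable, and $\hat S_i$ is the graph of a function $u_i\not\equiv0$ over $\hat\Gamma$ with $u_i\to0$ smoothly. By elliptic estimates, $u_i/\sup|u_i|$ subconverges smoothly to a non-zero Jacobi field on $\hat\Gamma$. Since $\hat\Gamma$ is stable, this is a first eigenfunction and vanishes nowhere. Hence $S_i\cap\Gamma=\emptyset$ for large $i$. This contradicts $\Gamma\in\mc U$.
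\end{proof}

\end{document}
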